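\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}

\title[Traveling waves by connectedness]
{Traveling waves for a Fisher-type equation with a flux in divergence form:
a proof by connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arias and Campos proved that, for a Fisher-type equation with a regular flux in
divergence form, the speeds of classic traveling waves fill a half-line with a
positive endpoint, which may or may not be attained.

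We give a short proof under the same hypotheses. The wave is found by letting a
connected region of the phase plane flow backwards. No singular Cauchy problem is
solved, no solutions are compared, and the equilibria require no local analysis.

The argument yields an inf-sup formula for the threshold. From it we recover the
convergence of the viscous minimal speeds, now with an error of order
$\sqrt\eps$, and the existence of flux-saturated profiles. The additional
hypotheses originally imposed for these two results are not needed.
\end{abstract}

\maketitle

\section{Introduction}\label{I}

Since the work of Fisher \cite{F} and of Kolmogorov, Petrovsky and Piskunov
\cite{KPP} in 1937, it has been known that $\uu_t=d\uu_{xx}+k\uu(1-\uu)$ has
monotone fronts exactly at the speeds $\sigma\ge2\sqrt{dk}$. A half-line of speeds
also appears for more general reactions, see \cite{AW,HR}. Arias and Campos
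\cite{AC} extended this picture to
\begin{equation}\label{rd}
\uu_t=(a(\uu,\uu_x))_x+f(\uu),
\end{equation}
where the flux may saturate for large gradients or blow up at finite ones.

We keep their assumptions. The reaction satisfies
\[
f\in C^1[0,1],\qquad f(0)=f(1)=0,\qquad f>0\ \text{ in }(0,1).
\]
The flux is defined on a relatively open subset of $[0,1]\times\RR$ of the form
$\Omega=\{(u,s):u\in[0,1],\ |s|<\omega(u)\}$, with $0<\omega(u)\le\infty$. It is
odd in $s$, and it is \textbf{regular}:
\begin{itemize}
\item[$(H_r)$] \qquad $a\in C^1(\Omega)$ and $\partial_sa>0$ in $\Omega$.
\end{itemize}
The maximal flux $a_+(u)=\lim_{s\to\omega(u)}a(u,s)$ is subject to
\begin{equation}\label{hm}
\omega(u)<\infty\ \Longrightarrow\ a_+(u)=\infty .
\end{equation}

A \textbf{classic traveling wave} (TW) with speed $\sigma$ is a solution
$\uu(t,x)=u(x+\sigma t)$ whose profile $u\in C^2(\RR)$ is strictly increasing,
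with $u(-\infty)=0$ and $u(+\infty)=1$. Thus $(u,u')$ takes values in $\Omega$
and\footnote{A prime denotes $d/d\xi$, where $\xi=x+\sigma t$, and a dot denotes
$d/du$. Results of \cite{AC} are numbered as in the arXiv version.}
\begin{equation}\label{2o}
(a(u,u'))'-\sigma u'+f(u)=0 .
\end{equation}
The main existence theorem of \cite{AC}, Theorem 2.1 there, provides a threshold
$\sigma_r>0$ such that classic TWs exist above it and do not exist below it.

The proof in \cite{AC} writes the flux along the wave as a function $V(u)$, which
solves a first order equation that is singular at $V=0$. It establishes existence,
uniqueness and positivity for a Cauchy problem for $V^2$ starting at $u=1$. It then
uses monotonicity in $\sigma$, two a priori bounds and continuous dependence, and
finally rebuilds the profile from $V$. The same reduction, combined with lower
solutions, is used for other classes of equations in \cite{MM,EGS}. Most recently,
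Anceschi, Marcelli and Papalini \cite{AMP} applied it to fluxes
$\Phi(d(\uu)\uu_x)$, allowing convection and degeneracy. Their Proposition 3.10,
proved through a sequence of terminal value problems, is a close counterpart of our
Lemma \ref{key}.

In Section \ref{RTW} we stay in the phase plane, where the vector field is
Lipschitz. The region under a strict lower solution is invariant backwards in time.
Its images under the backward flow are nested and connected, and they contain both
equilibria. Hence they share a point with $u=1/2$, and the orbit of that point is
the wave. This single step replaces the study of the singular problem and the
reconstruction of the profile.

The ingredients are classical. Trapping regions and the inf-sup formula for the
minimal speed go back, for linear diffusion, to Hadeler and Rothe \cite{HR}, who
follow a separatrix of the saddle at $u=1$. (Here that equilibrium need not be
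hyperbolic.) The nested intersection is the usual argument for the connectedness of
an attractor, see \cite{H}, and the connectedness of the set of bounded orbits of a
planar system is related to connecting orbits in \cite{D}. Our contribution is to
combine these ideas so that the singular problem can be avoided.

The remaining sections are not needed for the main theorem. They show that the same
approach shortens the proofs of two further theorems of \cite{AC}. Section \ref{VS}
treats the viscous limit, for which we obtain an explicit error bound. Section
\ref{SP} treats flux-saturated profiles and the attainment of $\sigma_r$ for
over-elliptic fluxes. We do not revisit the examples or the appendix of \cite{AC},
and no result from the works cited above is used in the proofs.

\section{Classic traveling waves}\label{RTW}

By $(H_r)$ and the implicit function theorem, the set
$\D=\{(u,v):u\in[0,1],\ |v|<a_+(u)\}$ is relatively open in $[0,1]\times\RR$, and
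the identity $a(u,g(u,v))=v$ defines $g\in C^1(\D)$ with $g(u,0)=0$ and
$\partial_vg>0$. By compactness there are $\zeta,m,M>0$ such that
$[0,1]\times[0,\zeta]\subset\D$ and
\begin{equation}\label{lin}
mv\le g(u,v)\le Mv,\qquad 0\le u\le1,\quad 0\le v\le\zeta .
\end{equation}
Since $f\in C^1[0,1]$ vanishes at both ends, we also have
\[
K:=\sup_{0<u<1}\frac{f(u)}{u(1-u)}<\infty .
\]

With $v=a(u,u')$, equation \eqref{2o} is equivalent to
\begin{equation}\label{s}
u'=g(u,v),\qquad v'=\sigma g(u,v)-f(u).
\end{equation}
The equilibria in $\D$ are $(0,0)$ and $(1,0)$. We extend the right-hand side to
$u<0$ and to $u>1$ by its values at $(0,v)$ and $(1,v)$, respectively. It is then
locally Lipschitz on an open subset of the plane. In particular, no other solution
reaches an equilibrium in finite time.

We call $W\in C[0,1]\cap C^1(0,1)$ an \textbf{arch} if $W(0)=W(1)=0$ and
$0<W<a_+$ in $(0,1)$. We set
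\begin{equation}\label{infsup}
\Sigma(W)=\sup_{0<u<1}\left\{\dot W(u)+\frac{f(u)}{g(u,W(u))}\right\},
\qquad \sigma_r=\inf_{W\ \mathrm{arch}}\Sigma(W).
\end{equation}

\begin{theorem}\label{tp}
Assume $(H_r)$. Then $0<\sigma_r<\infty$. Equation \eqref{rd} has a classic TW for
every speed $\sigma>\sigma_r$, and has none for any speed $\sigma<\sigma_r$.
\end{theorem}

The proof consists in passing from waves to arches and back. The first direction is
the standard one.

\begin{lemma}\label{easy}
If there is a classic TW with speed $\sigma\in\RR$, then some arch $V$ satisfies
\begin{equation}\label{1o}
\dot V+\frac{f(u)}{g(u,V)}=\sigma,\qquad 0<u<1 .
\end{equation}
\end{lemma}

\begin{proof}
Along the wave, $0<u<1$ and $v=a(u,u')\ge0$. At a zero of $v$ we would have
$v'=-f(u)<0$, which is impossible. So $v>0$ and $u'>0$.

Since $(v-\sigma u)'=-f(u)<0$, the limits $v(\pm\infty)$ exist in $[0,\infty]$. As
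$u$ is bounded, $u'\to0$ along some sequence tending to $+\infty$ and along some
sequence tending to $-\infty$. Hence $v(\pm\infty)=0$. The relation
$V(u(\xi))=v(\xi)$ therefore defines an arch, and \eqref{s} gives \eqref{1o}.
\end{proof}

\begin{lemma}\label{key}
If $W$ is an arch and $\sigma>\Sigma(W)$, then there is a classic TW with speed
$\sigma$.
\end{lemma}

\begin{proof}
The set $T=\{(u,v):0\le u\le1,\ 0\le v\le W(u)\}\subset\D$ is compact and
connected. Its boundary consists of the two equilibria and the two arcs $v=0$ and
$v=W(u)$, $0<u<1$. On these arcs we have, respectively,
\[
v'=-f(u)<0,\qquad
(v-W(u))'=g(u,W)\Big(\sigma-\dot W-\frac{f(u)}{g(u,W)}\Big)>0 .
\]
So, as $\xi$ increases, solutions cross both arcs from the inside of $T$ to the
outside. As $\xi$ decreases, a solution starting in $T$ can leave neither through
an arc nor through an equilibrium. It therefore exists and stays in $T$ for all
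negative times.

Let $P_t:T\to T$, $t\ge0$, be the flow of \eqref{s} at time $-t$. The sets $P_t(T)$
are compact and connected, and they decrease as $t$ grows. Each contains $(0,0)$
and $(1,0)$, so each meets the line $u=1/2$. By compactness, some point $p$ of this
line belongs to all of them.

The solution $(u,v)$ with value $p$ at $\xi=0$ stays in $T$ for $\xi\le0$. It also
exists and stays in $T$ on every interval $[0,t]$, because $p\in P_t(T)$. It cannot
touch the arcs, where it would leave $T$, nor the equilibria. Hence $0<u<1$ and
$v>0$ on $\RR$, and so
\[
u'=g(u,v)>0,\qquad (v-\sigma u)'=-f(u)<0 .
\]
Thus $u$ and $v-\sigma u$ are monotone and bounded. Consequently $(u,v)$ has limits
at $\pm\infty$, and these must be equilibria. Since $u(-\infty)<1/2<u(+\infty)$, we
get $u(-\infty)=0$ and $u(+\infty)=1$. Finally, $u'=g(u,v)$ is of class $C^1$, so
$u\in C^2(\RR)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tp}]
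Lemma \ref{key} gives a wave for every $\sigma>\sigma_r$. By Lemma \ref{easy}, the
speed of any wave equals $\Sigma(V)$ for some arch $V$, so it is at least
$\sigma_r$.

It remains to bound $\sigma_r$. By \eqref{lin}, the arch $\zeta u(1-u)$ gives
$\sigma_r\le\zeta+K/(m\zeta)$. Now let $W$ be any arch with
$\sigma:=\Sigma(W)\le\zeta$. From $\dot W\le\sigma$ we get $0<W\le\sigma$ in
$(0,1)$, and then \eqref{lin} gives $\dot W+f/(M\sigma)\le\sigma$. Integrating over
$(0,1)$, we find $\int_0^1f\le M\sigma^2$. Therefore
\[
\sigma_r\ge\min\Big\{\zeta,\ \Big(\frac1M\int_0^1f\Big)^{1/2}\Big\}>0 .\qedhere
\]
\end{proof}

\begin{remark}
Uniqueness played no role above, but the argument of \cite[Proposition 2.3]{AC}
gives it at once. If two arches $V_1,V_2$ solve \eqref{1o}, then $(V_1-V_2)^2$ is
nondecreasing, because $g$ increases with $v$, and it vanishes at $u=1$. So
$V_1=V_2$, and $u'=g(u,V_1(u))$ determines the profile up to translations.
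\end{remark}

\section{The extended equation and viscosity approximations}\label{VS}

Following \cite{AC}, for $u\in[0,1]$ and $v>0$ we put $\HH(u,v)=1/g(u,v)$ if
$v<a_+(u)$, and $\HH(u,v)=0$ otherwise. The extension of \eqref{1o} is the problem
\begin{equation}\label{ext}
\dot V+f(u)\HH(u,V)=\sigma\ \text{ and }\ V>0\ \text{ in }(0,1),
\qquad V(0)=V(1)=0,
\end{equation}
for $V\in C[0,1]\cap C^1(0,1)$. In \cite{AC}, the singular speed $\sigma_s$ is the
least $\sigma$ for which the positive solution of this equation with $V(1)=0$ also
vanishes at $u=0$. In other words, it is the least $\sigma$ for which \eqref{ext}
is solvable. The existence of this least value is part of Theorem \ref{visc}.

For $\eps\ge0$ let $a^\eps(u,s)=a(u,s)+\eps s$. This is again a regular flux, and a
superscript $\eps$ marks the objects associated with it. When $\eps>0$, \eqref{hm}
gives $a^\eps_+\equiv\infty$.

\begin{theorem}\label{visc}
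Assume $(H_r)$. The values of $\sigma$ for which \eqref{ext} is solvable form an
interval $[\sigma_s,\infty)$, with $0<\sigma_s\le\sigma_r$. Moreover,
\begin{equation}\label{rate}
\sigma_s\le\sigma_r^\eps\le\sigma_s+2\sqrt{K\eps},\qquad\eps>0 .
\end{equation}
In particular, $\sigma_r^\eps\to\sigma_s$ as $\eps\to0$.
\end{theorem}

The last assertion is \cite[Theorem 4.1]{AC}, where $a_+$ is also assumed to be
continuous. We need one auxiliary fact.

\begin{lemma}\label{cont}
Let $Q(\eps,u,v)=v\HH^\eps(u,v)$ for $v>0$, and
$Q(\eps,u,0)=\eps+\partial_sa(u,0)$. Then $Q$ is continuous on
$[0,\infty)\times[0,1]\times[0,\infty)$.
\end{lemma}

\begin{proof}
Near a point with $v<a_+^\eps(u)$, the implicit function theorem shows that
$s=g^\eps(u,v)$ is defined and continuous in $(\eps,u,v)$. Hence so is
$Q=\eps+\int_0^1\partial_sa(u,\theta s)\,d\theta$.

At any other point we have $\eps=0$, $a_+(u)\le v$ and $Q=0$, and \eqref{hm} gives
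$\omega(u)=\infty$. For each $L>0$, the inequality $a(u,L)+\eps L<v$ holds at that
point, and hence in a neighborhood of it. In that neighborhood $0\le Q\le v/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{visc}]
All the fluxes $a^\eps$ with $\eps>0$ have the same arches, and $g^\eps(u,v)$
decreases with $\eps$ for $v>0$. By \eqref{infsup}, $\sigma_r^\eps$ is
nondecreasing in $\eps>0$. Let $\sigma_0$ be its limit as $\eps\to0^+$.

\smallskip
\emph{Step 1. If $V$ solves \eqref{ext}, then
$\sigma_r^\eps\le\sigma+2\sqrt{K\eps}$ for every $\eps>0$.}
Given $v,w>0$, let $s=g^\eps(u,v+w)$, so that $a(u,s)+\eps s=v+w$. Either
$a(u,s)\ge v$, in which case $1/s\le\HH(u,v)$, or $\eps s>w$. In both cases
\[
\frac1{g^\eps(u,v+w)}\le\HH(u,v)+\frac\eps w .
\]
For $\lambda>0$, the function $W=V+\lambda u(1-u)$ is an arch for $a^\eps$, and
\[
\dot W+\frac{f}{g^\eps(u,W)}
\le\dot V+\lambda+f\HH(u,V)+\frac{\eps f}{\lambda u(1-u)}
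\le\sigma+\lambda+\frac{K\eps}{\lambda}.
\]
Now take $\lambda=\sqrt{K\eps}$ and use \eqref{infsup}.

\smallskip
\emph{Step 2. If $\sigma\ge\sigma_0$, then \eqref{ext} is solvable.}
Let $\eps_n=1/n$ and $\sigma_n=\max\{\sigma,\sigma_r^{\eps_n}\}+1/n$, so that
$\sigma_n\to\sigma$. Theorem \ref{tp} and Lemma \ref{easy}, applied to
$a^{\eps_n}$, give arches $V_n$ with $0\le V_n\le\sigma_nu$ and
\[
\frac{d}{du}V_n^2=2\sigma_nV_n-2f(u)\,Q(\eps_n,u,V_n).
\]
By Lemma \ref{cont} the right-hand sides are uniformly bounded. By the
Arzel\`a--Ascoli theorem, a subsequence of $V_n^2$, and hence of $V_n$, converges
uniformly. The limit $V\ge0$ of $V_n$ vanishes at $0$ and $1$. By Lemma \ref{cont}
again, $V^2$ is of class $C^1$ and
\[
\frac{d}{du}V^2=2\sigma V-2f(u)\,Q(0,u,V).
\]
At an interior zero of $V$, the function $V^2$ would have a minimum and a negative
derivative. So $V>0$ in $(0,1)$, and division by $2V$ gives \eqref{ext}.

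\smallskip
Letting $\eps\to0$ in Step 1 shows that solvability requires $\sigma\ge\sigma_0$.
Hence \eqref{ext} is solvable exactly for $\sigma\ge\sigma_0$, that is,
$\sigma_s=\sigma_0$. Then \eqref{rate} follows from monotonicity and Step 1. The
solution for $\sigma_s$ satisfies $0<V\le\sigma_su$ in $(0,1)$, so $\sigma_s>0$.
Finally, a solution of \eqref{1o} which is an arch solves \eqref{ext}, so
$\sigma_s\le\sigma_r$.
\end{proof}

\begin{remark}
No smaller constant than $2$ in \eqref{rate} works for all fluxes. For $a=ds$ and
$f=ku(1-u)$ we have $K=k$, and
$\sigma_r^\eps-\sigma_s=2\sqrt{k(d+\eps)}-2\sqrt{kd}$ tends to $2\sqrt{K\eps}$ as
$d\to0$.
\end{remark}

\section{Flux-saturated profiles}\label{SP}

Let $\sigma\ge\sigma_s$, let $V$ solve \eqref{ext}, and fix $u_0\in(0,1)$. As in
\cite[Section 6]{AC}, the profile is obtained by inverting
\[
G(u)=\int_{u_0}^u\HH(\tau,V(\tau))\,d\tau,\qquad 0<u<1 .
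\]
By Lemma \ref{cont}, $G$ is a nondecreasing $C^1$ function. Let $\Sing$ be the set
of its critical values.

\begin{theorem}\label{sat}
Assume $(H_r)$. Then $G$ maps $(0,1)$ onto $\RR$, and $\Sing$ is compact and has
measure zero. The function $U(\xi)=\min G^{-1}(\{\xi\})$ increases from $0$ to $1$
and is a $C^2$ solution of \eqref{2o} in $\RR\setminus\Sing$. It satisfies
\begin{equation}\label{weak}
\int_\RR\big[a(U,U')-\sigma U\big]\varphi'\,d\xi=\int_\RR f(U)\varphi\,d\xi,
\qquad\varphi\in C_c^\infty(\RR),
\end{equation}
and $U'(\xi)\to+\infty$ as $\xi\notin\Sing$ approaches any point of $\Sing$.
\end{theorem}

When $\Sing$ is finite and nonempty, this says that $U$ is a flux-saturated profile
in the sense of \cite{AC}. Theorem \ref{sat} therefore contains
\cite[Theorem 6.2]{AC}, without the continuity of $a_+$ and the growth condition on
$a$ assumed there.

\begin{proof}
The zero set $Z=\{V\ge a_+\}$ of $\dot G$ is a compact subset of $(0,1)$, since
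$V<\zeta$ near both ends. So $\Sing=G(Z)$ is compact, and it is null by Sard's
lemma. On each component of $(0,1)\setminus Z$, the inverse $U$ of $G$ satisfies
$U'=g(U,V(U))$, so $(U,V(U))$ solves \eqref{s}. Near $u=0$ and $u=1$ this solution
tends to an equilibrium, which takes infinite time. Hence $G(0^+)=-\infty$ and
$G(1^-)=+\infty$. Thus $U$ is well defined, increases from $0$ to $1$, and is a
$C^2$ solution of \eqref{2o} outside $\Sing$.

The function $h=V(U)-\sigma U$ equals $a(U,U')-\sigma U$ outside $\Sing$. By
\eqref{ext} we have $\dot V-\sigma=-f\dot G$. Moreover, $U(G(\tau))=\tau$ whenever
$\dot G(\tau)>0$. The substitution $\xi=G(\tau)$ therefore gives
\[
h(\xi_2)-h(\xi_1)=-\int_{U(\xi_1)}^{U(\xi_2)}f(\tau)\dot G(\tau)\,d\tau
=-\int_{\xi_1}^{\xi_2}f(U(\xi))\,d\xi,\qquad\xi_1<\xi_2 .
\]
So $h$ is Lipschitz and $h'=-f(U)$ almost everywhere, which is \eqref{weak}.

Finally, let $\hat\xi\in\Sing$. The set $G^{-1}(\{\hat\xi\})$ is either a single
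critical point or a compact interval on which $G$ is constant. In both cases
$\dot G$ vanishes on it. As $\xi\notin\Sing$ tends to $\hat\xi$, the value $U(\xi)$
approaches this set, so $U'=1/\dot G(U)\to+\infty$.
\end{proof}

\begin{corollary}
Assume $(H_r)$ and $a_+\equiv\infty$. Then $\sigma_r=\sigma_s$, and a classic TW
with speed $\sigma$ exists if and only if $\sigma\ge\sigma_r$. This applies to
over-elliptic fluxes, that is, when $a(u,s)s\ge k_1s^2$ for some $k_1>0$.
\end{corollary}

\begin{proof}
Here $Z$ is empty, so $U$ is a classic profile for every $\sigma\ge\sigma_s$.
Theorem \ref{tp} gives $\sigma_r\le\sigma_s$, and Theorem \ref{visc} gives the
reverse inequality. An over-elliptic flux has $a_+\equiv\infty$ by \eqref{hm}.
\end{proof}

\end{document}
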